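\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Mem}{\mathsf{Mem}}
\newcommand{\Lin}{\mathsf{Lin}}
\newcommand{\ins}[1]{\mathsf{#1}}
\newcommand{\call}{\mathit{call}}
\newcommand{\aut}{\mathcal{A}}

\title{On the Limits of Reducing Linearizability to Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Linearizability with unboundedly many threads is undecidable in general. For a
few fixed objects, among them the read/write register, it reduces to state
reachability whenever the implementation is data independent. These reductions
have been found one object at a time, without an account of how far they can go.

We give a complete answer for readable shared memories whose atomic instructions
return, store and copy data values. For every such instruction set, and enough
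memory cells, verifying finite-state data-independent implementations is
EXPSPACE-complete, Ackermann-complete or undecidable, and a syntactic test tells
which. The first case consists of read and write alone. The second contains
swap, multiple assignment, and transactions without blind writes, for which we
give a new reduction to reachability. Everything else is undecidable, even for
wait-free implementations. So is the multi-writer atomic snapshot with only
three components.
\end{abstract}

\section{Introduction}

Concurrent programs are written against atomic operations that the hardware does
not provide, such as snapshots, multi-word updates and transactions. Libraries
implement these operations, and are correct when they are
\emph{linearizable}~\cite{HW}: the operations of every execution can be put in a
legal sequential order that respects real time. A single execution refutes
linearizability only if all of its orderings fail. For this reason the property
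is undecidable for unboundedly many finite-state threads~\cite{BEEH13}, although
reachability is decidable for them.

Bouajjani, Emmi, Enea and Hamza~\cite{BEEH15} found a way around this obstacle.
They fix the object, and assume that the implementation is \emph{data
independent}, meaning that it copies data values and never inspects them. For
queues, stacks, registers and mutexes they then recognize violations with finite
automata. Their work raises the question of which objects admit a reduction to
reachability. For finite-state implementations, the question chiefly concerns
objects with bounded storage, since finitely many shared variables cannot hold
an unbounded queue while no operation is running.

In this paper we answer the question for \emph{memories}. A memory consists of
finitely many cells and a set of instructions that may be applied to any of the
cells. An instruction returns the contents of some of its operands, and
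overwrites some with its arguments or with the contents of others. We only
require that cells can be read and that data can be stored. The class includes
swap, multiple assignment, memory-to-memory move and exchange~\cite{Herlihy},
scans of several cells, and read/write transactions. For transactions,
linearizability is strict serializability.

We prove that linearizability is decidable for all numbers of cells exactly when
no instruction copies one cell to another, and either
\begin{itemize}
\item every instruction returns the old content of each cell it writes, or
\item every instruction that returns a value accesses a single cell.
\end{itemize}
Among these instruction sets, only read and write can be handled at the cost of
control-state reachability. All the others are as hard as Petri net
reachability.

The positive half needs a new kind of reduction. Automata that see finitely many
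data values are already inadequate for the assignment of two cells. We attach
ghost \emph{tracers} to individual copies of values. A tracer is never
duplicated or lost, so a finished run certifies a perfect matching between
writes and reads. The matching need not be the intended one, but we arrange that
every unintended matching is itself a violation.

For the negative half we use pending operations as a queue. The implementation
cannot remember their order, but the values they return record it, and every
linearization must follow it. Operations that complete quickly then consume this
queue. Any error in the simulation of a queue automaton leaves enough room for a
linearization. A second construction, with counters, handles instructions that
copy between cells.

Our contributions are:
\begin{itemize}
\item a reduction from linearizability to reachability by tracers, which yields
decidability for swap, multiple assignment, and transactions without blind
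writes;
\item undecidability for wait-free data-independent implementations of the
multi-writer atomic snapshot~\cite{Afek} with three components; and
\item the exact complexity of linearizability for every readable instruction set
on sufficiently many cells (Theorem~\ref{thm:main}).
\end{itemize}

Section~\ref{sec:lin} defines linearizability and programs, and
Section~\ref{sec:mem} defines memories. Section~\ref{sec:upper} gives the
reduction to reachability and Section~\ref{sec:lower} the lower bounds.
Section~\ref{sec:main} assembles the classification. Proofs not given in the
text are in the appendix.

\section{Linearizability}
\label{sec:lin}

Let $\D$ be an infinite set of \emph{data values} with a distinguished element
$\bot$. An object has finitely many \emph{methods}, each taking a tuple of
\emph{arguments} and returning a tuple of \emph{results} from $\D$. An
\emph{operation} is one invocation of a method. An \emph{execution} is a finite
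sequence of call and return actions in which each operation is called once and
returns once, later. Operation $o$ \emph{precedes} $o'$, written $o<o'$, if $o$
returns before $o'$ is called. The operations, with their arguments and results
and the order $<$, form the \emph{history} of the execution.

\begin{definition}
A \emph{specification} $S$ is a set of sequences of operations, called
\emph{legal}. A \emph{linearization} of a history is a legal total order of its
operations that extends $<$. An execution is a \emph{violation} if its history
has no linearization.
\end{definition}

We use the finite-state data-independent implementations of~\cite{BEEH15}.

\begin{definition}
A \emph{program} has finitely many shared control states, thread control states,
shared data variables and thread data variables. Data variables are initially
$\bot$. Any method may be called at any time, which creates a thread holding the
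arguments. A \emph{step} of a thread tests and changes the shared control state
and its own, and performs a simultaneous assignment among the shared data
variables and its own. A thread in a final state returns the contents of
designated variables and disappears.
\end{definition}

Steps may be nondeterministic, and the number of threads is unbounded. The
executions of a program come from its runs in which all threads have returned.
A program is \emph{linearizable} if it has no violation. It \emph{makes
progress} if every run can be extended, without further calls, until all threads
have returned. As in~\cite{BEEH15}, progress is what justifies disregarding
unfinished operations. We call a program \emph{wait-free} if every thread can
always move and returns within a bounded number of its own steps.

The problem $\Lin(S)$ is to decide whether a given program, promised to make
progress, is linearizable with respect to $S$.\footnote{The size of a program
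counts its control states together with the valuations of its data variables
over three values, as in the Petri net of~\cite{BEEH15}. This convention matters
only for the EXPSPACE bound quoted from that paper.}

An execution is \emph{differentiated} if its arguments are pairwise distinct and
different from $\bot$~\cite{Wolper,AHHJR}. Programs never test data, so each
execution of a program is the image of a differentiated one under a map
$\D\to\D$ that fixes $\bot$. All our specifications are closed under such maps.
\emph{From now on executions are differentiated}, unless we explicitly rename
their values.

A \emph{vector addition system with states} (VASS) is a finite automaton with
counters over $\mathbb{N}$ and no zero tests. Its \emph{reachability problem}
asks for a run from a given state to another, with all counters zero at both
ends. One may assume that each transition adds $1$ or $-1$ to one counter. The
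problem is equivalent to Petri net reachability. It is decidable in Ackermannian
time~\cite{LS} and Ackermann-hard~\cite{CO,Leroux}.

\section{Memories Defined by Instruction Sets}
\label{sec:mem}

\begin{definition}
An \emph{instruction} has a nonempty finite set of \emph{operands}, a finite set
of formal arguments, a subset of the operands that it \emph{reads}, and a map
$f$ giving each operand a \emph{source}, which is an operand or an argument. It
is applied to distinct cells, one per operand. It returns the old contents of
the operands it reads, and sets each operand $i$ to the old value of $f(i)$.
\end{definition}

Operand $i$ is \emph{written} if $f(i)\neq i$, and the write is \emph{blind} if
$i$ is not read. We assume that each argument is a source, and that each operand
is read, written, or the source of another operand. An instruction \emph{moves}
if the source of some operand is a different operand. Otherwise it is a
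\emph{transaction}. A transaction that reads nothing is an \emph{assignment}.

\begin{example}
The instructions on the left, and $\ins{scan}_k$, are transactions. The other
three move.
\[
\begin{array}{ll@{\qquad}ll}
\ins{read}: & \text{return } a &
\ins{scan}_k: & \text{return } (a_1,\dots,a_k)\\
\ins{write}(x): & a:=x &
\ins{move}: & b:=a\\
\ins{swap}(x): & \text{return } a;\ a:=x &
\ins{exchange}: & (a,b):=(b,a)\\
\ins{assign}(x,y): & (a,b):=(x,y) &
\ins{shift}(x): & \text{return } b;\ (a,b):=(x,a)
\end{array}
\]
\end{example}

An \emph{instruction set} $\Gamma$ is a finite set of instructions that contains
$\ins{read}$ and some instruction with an argument. The memory $\Mem_m(\Gamma)$
has $m$ cells, initially $\bot$, and one method for each way of applying an
instruction of $\Gamma$ to its cells. Its legal sequences are those obtained by
executing methods one at a time.

\begin{definition}
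An instruction set is \emph{tame} if it consists of transactions and satisfies
at least one of the following conditions.
\begin{description}
\item[(T1)] No instruction has a blind write.
\item[(T2)] Every instruction that reads has a single operand.
\end{description}
\end{definition}

Under (T2), each instruction is $\ins{read}$, $\ins{swap}$ or an assignment.

\section{Reducing Linearizability to Reachability}
\label{sec:upper}

In this section we reduce linearizability for tame instruction sets to
reachability. We first describe the instrumentation. We then divide violations
into two classes, and show that the instrumentation detects each class.

We let every execution begin with the call and the return of an \emph{initial
operation}, an assignment that writes its argument $\bot$ to all cells.

\subsection{Tracing Data Values}

The automata of~\cite{BEEH15} inspect an execution after its values have been
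renamed into a fixed finite set. This loses violations of multiple assignment.

\begin{example}
\label{ex:cover}
Let $W_0<W_1<\dots<W_n$ be writes that alternate between two cells. For
$1\le j\le n$, a read $R_j$ is called just after $W_j$, and returns the value of
$W_{j-1}$ at the very end. An assignment $w$ to both cells is called just after
$W_0$ and returns after $W_n$. After it returns, a read $R_{n+1}$ is called and
returns the value of $W_n$.

This is a violation: if $W_j$ is the last write ordered before $w$, then
$R_{j+1}$ comes after $w$ and returns an overwritten value. Now suppose that a
renaming identifies the values of two writes $W_i<W_{i'}$ to the same cell. Then
we can order $R_{i+1}$ just after $W_{i'}$, and $w$ just before $W_{i+1}$. Hence
for large $n$, every renaming into a fixed finite set is linearizable.
\end{example}

We therefore mark copies of values. Fix finite sets of \emph{kinds} and of
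\emph{labels}. A label names a method, and specifies which kinds each argument
\emph{issues} and which kinds each result \emph{redeems}. It may carry further
finite information.

\begin{definition}
An \emph{annotation} of an execution gives each operation a label naming its
method, so that the following holds for every value $x$ and kind $\kappa$. If
the argument $x$ issues $\kappa$, then exactly one result equal to $x$ redeems
$\kappa$. Otherwise none does. The \emph{trace} of the annotation is the word
over $\{\mathtt{call},\mathtt{ret}\}\times\text{labels}$ that it induces.
\end{definition}

A finite automaton \emph{accepts} an execution if it accepts the trace of some
annotation. It \emph{catches} a set of violations if it accepts all of them, and
every execution it accepts is a violation.

\begin{lemma}
\label{lem:vass}
Whether a finite automaton accepts some execution of a given program reduces in
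exponential time to VASS reachability.
\end{lemma}

The reduction puts a \emph{tracer} of each issued kind on an argument. When the
value is copied, the tracer follows one of the copies. The target is a
configuration with no thread and no tracer left. This instrumentation also
applies to infinite-state programs that only copy data. There, one ghost counter
of threads and tracers turns the target into a control state.

\subsection{Two Classes of Violations}

Suppose that $\Gamma$ consists of transactions. If $o$ reads cell $c$, its
\emph{$c$-parent} is the operation that writes to $c$ the value that $o$ returns
for $c$. There is at most one. The \emph{dependency graph} has an edge
$o\to o'$ in each of these cases:
\begin{description}
\item[(rt)] $o<o'$;
\item[(wr)] $o$ is the $c$-parent of $o'$, for some $c$;
\item[(rw)] $o\ne o'$, they have the same $c$-parent, and $o'$ writes $c$, for
some $c$.
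\end{description}
An execution is \emph{acyclic} if all parents exist and this graph has no cycle.
In that case, following $c$-parents from any operation that accesses $c$ leads
to an operation $w$ that writes $c$ blindly. The operations leading to $w$,
including $w$, form the \emph{cluster} $K(w,c)$. The next lemma is in essence
classical~\cite{Papa,GK}.

\begin{lemma}
\label{lem:clusters}
\begin{enumerate}
\item An execution that has a linearization is acyclic, and in the linearization
no two clusters of the same cell interleave.
\item In an acyclic execution, a total order is a linearization if it extends
$<$, respects the dependency edges within each cluster, and interleaves no two
clusters of the same cell.
\end{enumerate}
\end{lemma}

Under (T1) each cell has a single cluster, so the violations are exactly the
executions that are not acyclic.

Under (T2) the clusters must also be ordered. Consider an acyclic execution, and
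let its actions occur at times $1,\dots,N$. The \emph{family} of an assignment
$w$ is the union of its clusters. Each operation lies in exactly one family. Let
$r(w)$ be the time of the first return in the family of $w$, and $h(w,c)$ the
time of the last call in $K(w,c)$.

\begin{definition}
A \emph{schedule} gives the assignments distinct non-integer times $t_w$ such
that $\call(w)<t_w<r(w)$, and $t_w<t_{w'}<h(w,c)$ never holds for assignments
$w,w'$ that both write $c$.
\end{definition}

\begin{lemma}
\label{lem:schedule}
Under (T2), an acyclic execution has a linearization if and only if it has a
schedule.
\end{lemma}

\subsection{Catching Each Class of Violations}

To catch a cycle, we mark a nonempty set of operations and use tracers to
certify that each has a marked successor.

\begin{lemma}
\label{lem:cycles}
If $\Gamma$ consists of transactions, a computable finite automaton catches the
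executions that are not acyclic.
\end{lemma}

\begin{lemma}
\label{lem:noschedule}
Under (T2), a computable finite automaton catches the acyclic executions that
have no schedule.
\end{lemma}

The proof of Lemma~\ref{lem:noschedule} has three steps. First, a greedy sweep
backwards in time finds a schedule if there is one. Second, only boundedly many
assignments influence the sweep at any moment, so a finite automaton can run it
if it is told which actions belong to the same family. Third, tracers verify
this information up to a permutation, and we make every permutation other than
the identity a violation.

Taking the union of the two automata gives the following.

\begin{theorem}
\label{thm:tame}
For every tame $\Gamma$ and every $m$, one can compute a finite automaton $\aut$
such that a program is linearizable with respect to $\Mem_m(\Gamma)$ if and only
if $\aut$ accepts none of its executions.
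\end{theorem}

\section{Reducing Machines to Linearizability}
\label{sec:lower}

In our lower bounds, a program hands out results according to a script. As soon
as the threads depart from the script, it becomes an ordinary atomic memory.

\subsection{Scripts}

A \emph{script} is a finite automaton with data registers and with counters that
hold operations. Some of the registers form a memory state $\sigma$. There are
two sorts of transitions.
\begin{itemize}
\item An \emph{opening} admits a new operation of a specified method, with fresh
arguments. It declares the operation \emph{released}, \emph{held}, or
\emph{counted} in a specified counter.
\item A \emph{decrement} removes an arbitrary operation from a specified nonempty
counter, and declares it released or held.
\end{itemize}
Both may copy values among the registers and the variables of the operation, and
thereby set its results. An operation that is still counted when the run ends
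receives \emph{fallback} results, copied from its own variables and the final
registers. Unless we say otherwise, results are set at the opening and never
changed.

A run may end after any transition. In its \emph{history}, $o<o'$ holds when $o$
is released before $o'$ is opened. A run is \emph{safe} if its history has a
linearization that leaves the memory in the final state $\sigma$.

\begin{lemma}
\label{lem:script}
From a script one can compute a wait-free program such that:
\begin{enumerate}
\item if every run of the script is safe, the program is linearizable;
\item the history of every run is the history of an execution of the program.
\end{enumerate}
\end{lemma}

\subsection{Pending Operations as a Queue}

A \emph{queue automaton} is a finite automaton whose transitions enqueue or
dequeue one of the letters $+$ and $-$. It \emph{accepts} if it can go from its
initial state to its final state, with an empty queue at both ends. Acceptance
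is undecidable (see~\cite{BZ}).

A \emph{guess} is a path from the initial state in which no prefix has more
dequeues than enqueues. The dequeued letters need not be the right ones. Along a
guess we build two words over $\{0,1,2\}$, namely $u=u_0u_1\cdots$, initially
$0$, and $v=v_1v_2\cdots$, initially empty. Enqueuing $b$ appends $X_b$ to $u$,
and dequeuing $b$ appends $Y_b$ to $v$, where
\[
X_+=120120,\qquad Y_+=210,\qquad X_-=210210,\qquad Y_-=120 .
\]
In the final state a guess may \emph{finish}, by appending $2$ to $v$ and then
$1$ to $u$. Adjacent letters of $u$ always differ.

An \emph{embedding} is a sequence $p_1\le p_2\le\cdots$ with $u_{p_j}=v_j$ for
all $j$. Its positions are positive, since $v_1\ne0$. It is \emph{timely} if
each $u_{p_j}$ is appended before $v_j$.

\begin{lemma}
\label{lem:words}
If the queue automaton accepts, some finished guess has no embedding. Otherwise
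every guess has a timely embedding.
\end{lemma}

A script can generate all guesses with one counter. It counts the last operation
opened for each enqueue, and begins each dequeue with a decrement that makes the
removed operation held.

The \emph{multi-writer snapshot} has a method to write each of its cells, called
components, and a method to scan all of them.

\begin{theorem}
\label{thm:snapshot}
Linearizability of wait-free programs with respect to the multi-writer snapshot
with $m$ components is undecidable for every $m\ge3$.
\end{theorem}

\begin{proof}
The script opens a released scan $S_0$ and then generates a guess. For each
letter $u_p$ with $p\geq 1$, it opens a write to component $u_p$ and a scan
$S_p$. It executes them on $\sigma$ and never releases them. For each letter
$v_j$ it opens a released write to component $v_j$, the $j$th \emph{probe},
which does not affect $\sigma$.

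Suppose the automaton does not accept, and take a timely embedding. List the
operations other than probes in the order of their opening, and insert the $j$th
probe just before the write for $u_{p_j}$. That write erases the probe, so the
sequence is legal and ends in $\sigma$. By timeliness, each probe comes before
all operations opened after it. Thus every run is safe.

Suppose the automaton accepts, and take the run of a finished guess with no
embedding. Assume that its history has a linearization. The probes occur in
order, after $S_0$ and before the last scan. Let $p_j$ be the least $p$ such
that $S_p$ comes after the $j$th probe. Then $1\le p_1\le p_2\le\cdots$. The
probe lies between $S_{p_j-1}$ and $S_{p_j}$, and no value is written twice, so
these scans differ in component $v_j$. By construction they differ only in
component $u_{p_j}$. Hence $u_{p_j}=v_j$ for all $j$, a contradiction.
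Lemma~\ref{lem:script} completes the reduction. \qed
\end{proof}

A variant of this construction applies to all transactions outside the tame
class. From here on, $k$ is the largest number of operands of an instruction
in~$\Gamma$.

\begin{lemma}
\label{lem:trans}
If $\Gamma$ consists of transactions and is not tame, then
$\Lin(\Mem_m(\Gamma))$ is undecidable for $m\ge3k$, even for wait-free programs.
\end{lemma}

\subsection{Pending Operations as Counters}

An instruction such as $\ins{move}$ has neither arguments nor results, so its
pending operations need not form a queue. We use them as counters, an idea that
goes back to~\cite{BEEH13}. There the specification is designed to perform the
zero tests, whereas ours is fixed. We arrange that a false zero test allows the
linearization to save some moves, and that halting demands more moves than have
been supplied.

\begin{lemma}
\label{lem:moves}
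If some instruction of $\Gamma$ moves, then $\Lin(\Mem_m(\Gamma))$ is
undecidable for $m\ge4k$, even for wait-free programs.
\end{lemma}

Tame instruction sets can still test all counters for zero once, at the end.
They have violations that any one of many pending operations could repair.

\begin{lemma}
\label{lem:ack}
If $\Gamma$ is tame and $\Gamma\ne\{\ins{read},\ins{write}\}$, then
$\Lin(\Mem_m(\Gamma))$ is Ackermann-hard for $m\ge k+1$.
\end{lemma}

\section{Decidability and Complexity of Linearizability}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $\Gamma$ be an instruction set whose instructions have at most $k$ operands,
and let $m\ge4k$. Then $\Lin(\Mem_m(\Gamma))$ is
\begin{enumerate}
\item EXPSPACE-complete if $\Gamma=\{\ins{read},\ins{write}\}$;
\item Ackermann-complete if $\Gamma$ is any other tame set;
\item undecidable, even for wait-free programs, if $\Gamma$ is not tame.
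\end{enumerate}
The upper bounds hold for every $m$.
\end{theorem}

\begin{proof}
The first case is known. Linearizability with respect to one register is
EXPSPACE-complete~\cite{BEEH15}, and a memory of independent registers can be
checked one register at a time~\cite{HW}. The second case follows from
Theorem~\ref{thm:tame} and Lemmas~\ref{lem:vass} and~\ref{lem:ack}. The third
follows from Lemmas~\ref{lem:trans} and~\ref{lem:moves}. \qed
\end{proof}

Control-state reachability for programs is Petri net coverability, which is in
EXPSPACE. So in the second case no primitive recursive reduction to it exists,
and the final test for the absence of threads in Lemma~\ref{lem:vass} cannot be
dropped. In the third case there is no computable reduction to any decidable
problem.

\section{Related Work}

For regular specifications given as input, linearizability is EXPSPACE-complete
with a bounded number of threads~\cite{AMP,Hamza} and undecidable without the
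bound~\cite{BEEH13}. The latter paper also decides a restriction to boundedly
many barriers by Petri net reachability, and Amir et al.~\cite{Amir} implement
this approach for serializability. Our upper bounds restrict the object and
place no restriction on executions.

The closest work is that of Bouajjani et al.~\cite{BEEH15}, from which we take
the class of programs and the plan of recognizing each class of violations by an
automaton. It builds on data independence~\cite{Wolper} and on the observers of
Abdulla et al.~\cite{AHHJR}, and has been extended to priority
queues~\cite{BEW}. In these objects each operation concerns one stored value.
Amram, Mizrahi and Weiss~\cite{AMW} show that schedule-based single-writer
snapshots need only be checked on executions of a simple form. With a single
writer the order of the writes to each component is known. The proof of
Theorem~\ref{thm:snapshot} depends on that order being open.

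Dependency graphs, and the role of blind writes, come from the theory of
serializability~\cite{Papa}. Gibbons and Korach~\cite{GK} use clusters to test a
single execution of a register, and Lemma~\ref{lem:schedule} extends their
criterion to multiple assignment. Recent algorithms test single executions of
stacks, queues and sets~\cite{AGJKM,LM}. For transactional memories, Guerraoui,
Henzinger and Singh~\cite{GHS} verify conditions defined by conflicts, which
disregard data values, and K\"onig~\cite{Konig} studies conditions defined by
values. We know of no earlier classification of instruction sets by the
decidability of linearizability.

\section{Conclusion}

We have determined which readable instruction sets allow linearizability to be
reduced to reachability, and at what cost. Data independence does not by itself
make verification decidable. Where verification is decidable, tracers provide a
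complete reduction that needs no linearization points.

The classification leaves out instructions that branch, and memories with fewer
than $4k$ cells. In particular, we do not know whether linearizability is
decidable for the multi-writer snapshot with two components.

\newpage
\section{Appendix}

\subsection{Tracers, Clusters and Schedules}

\begin{proof}[of Lemma~\ref{lem:vass}]
Replace each data variable by a set of kinds, its tracers, and a bit telling
whether its value is $\bot$. The VASS has one counter for each resulting thread
state, label included. Its control state holds the shared part of the program,
the state of the automaton, and the unredeemed tracers of the initial operation,
whose label is guessed first.

A call guesses a label and puts the issued tracers on the arguments. In a step,
each tracer of a variable $y$ moves to one variable that receives the value of
$y$. A variable that is not assigned receives its own value. The step is
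disabled if some tracer has nowhere to go. Each variable has one source, so
tracers never merge. A thread may return only if its tracers are exactly those
redeemed by its results other than $\bot$, each on the corresponding result. A
result $\bot$ takes the tracers it redeems from the control state. The automaton
reads calls and returns with their labels. We ask for a run that ends with all
counters zero, no tracer in the control state, and the automaton in an accepting
state.

Given such a run, supply distinct arguments. Each tracer stays on a copy of the
value that issued it and is redeemed exactly once, so we obtain an accepted
annotation. Conversely, given an annotated execution of the program, follow each
redeeming result other than $\bot$ back through the copies that produced it.
This leads to the unique argument with that value, and we route the tracer along
this path. \qed
\end{proof}

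\begin{proof}[of Lemma~\ref{lem:clusters}]
In a linearization, the $c$-parent of $o$ is the last writer of $c$ before $o$.
So parents exist and (wr) edges are respected. An (rw) edge $o\to o'$ is
respected, as otherwise $o'$ would lie between $o$ and their common parent. The
operations accessing $c$ from one blind write up to, and excluding, the next
form a cluster. This proves the first part.

For the second, two writers of $c$ with the same $c$-parent would form a cycle
of (rw) edges. So the writers of $c$ in a cluster form a chain $w_0,w_1,\dots$,
each the parent of the next. Any other member, with parent $w_i$, is ordered
after $w_i$ and before $w_{i+1}$ if that exists. No other cluster of $c$
intervenes, so the last writer of $c$ before each reader is its parent. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:schedule}]
Given a linearization, choose increasing non-integer times for its operations,
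each between the call and the return. This is possible because the order extends
$<$. An assignment $w$ comes first in its family, so $t_w<r(w)$. If
$t_w<t_{w'}<h(w,c)$ and $w'$ writes $c$, then $w'$ lies between two members of
$K(w,c)$, against Lemma~\ref{lem:clusters}.

Conversely, take a schedule. Sort each cluster $K(w,c)$ topologically, as
$w=o_0,o_1,o_2,\dots$, and give $o_j$ the time
\[
\max\{t_w,\call(o_0),\dots,\call(o_j)\}+j\varepsilon .
\]
This gives $w$ the time $t_w$ in each of its clusters, and every other operation
lies in only one cluster. The maximum is smaller than the return time of $o_j$,
because $t_w<r(w)$ and the sorting respects $<$. So for small $\varepsilon>0$
each operation has a time between its call and return, and ordering by time
extends $<$. If $w,w'$ both write $c$ and $t_w<t_{w'}$, then
$t_{w'}>\max\{t_w,h(w,c)\}$. For small $\varepsilon$, all of $K(w,c)$ then comes
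before $w'$. Ties concern different cells and can be broken arbitrarily.
Lemma~\ref{lem:clusters} applies. \qed
\end{proof}

\subsection{Catching Cycles}

\begin{proof}[of Lemma~\ref{lem:cycles}]
Every result of a program is $\bot$ or an argument, and we consider only such
executions. A missing $c$-parent is caught with one tracer. It is issued by an
argument that its operation does not write to $c$, and redeemed by a result for
$c$. For the rest we may assume that all parents exist, since otherwise the
execution is a violation anyway.

A label may \emph{mark} an operation, giving it a colour in $\{1,2,3\}$ and one
of three reasons to have a marked successor.
\begin{description}
\item[(wr)] The argument it writes to $c$ issues a kind $\mathit{wr}_c$. Only
the result for $c$ of a marked operation may redeem this kind.
\item[(rw)] It has colour $i$, and its result for $c$ redeems a kind
$\mathit{tail}_{c,i,j}$ with $j\ne i$. An argument issues this kind if and only
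if it also issues $\mathit{head}_{c,i,j}$. Only the result for $c$ of a marked
operation of colour $j$ that writes $c$ may redeem the latter.
\item[(rt)] It returns before some marked operation is called.
\end{description}
The first two are conditions on labels. The automaton checks the third, and
checks that some operation is marked. In an accepted annotation each marked
operation has an edge to a marked operation. In case (rw) the colours ensure
that the two are distinct. So there is a cycle.

Conversely, mark a shortest cycle. Unless it is a single (wr) loop, colour it so
that neighbours differ. Issue and redeem tracers as its edges dictate. We must
check that no argument has to issue a kind twice. For $\mathit{wr}_c$ this holds
because each operation has one outgoing edge on the cycle. Suppose two (rw)
edges of the cycle use the same cell and parent. Their heads are distinct
writers with the same parent, and so form a cycle of length two. Then the chosen
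cycle has length two as well, and its edges have different ordered pairs of
colours. \qed
\end{proof}

\subsection{Catching Executions without a Schedule}

Assume (T2) and fix an acyclic execution. A \emph{sketch} consists of
\begin{itemize}
\item a set $X$ of assignments and a subset $V\subseteq X$;
\item for each $w\in X$ an \emph{anchor} $r'(w)$, the time of some return in its
family;
\item for each $w\in X$ and some of its cells $c$, a \emph{pin} $h'(w,c)$, the
time of some call in $K(w,c)$.
\end{itemize}
Thus $r'(w)\ge r(w)$ and $h'(w,c)\le h(w,c)$. In the \emph{full} sketch, $X=V$
contains all assignments, $r'=r$, and $h'=h$.

\emph{Gap} $g$ is the time interval $(g,g+1)$. The \emph{sweep} of a sketch
treats the gaps $g=N-1,\dots,1$ in turn, and maintains a set $U$ of unplaced
assignments, initially $X$. In gap $g$, an assignment $w\in U$ \emph{blocks}
cell $c$ if it has a pin $h'(w,c)>g$. It is \emph{ready} if $r'(w)>g$ and no
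other member of $U$ blocks a cell of $w$. As long as there is a ready
assignment, the sweep removes one from $U$ and places it in gap $g$, before all
those already placed. Ready assignments stay ready, so the set placed in each
gap does not depend on these choices. After treating gap $g$, the sweep
\emph{fails} and stops if two members of $U$ block the same cell, or if some
$w\in U\cap V$ has $\call(w)=g$.

\begin{lemma}
\label{lem:sweep}
If there is a schedule, the sweep fails on no sketch. If there is none, it fails
on the full sketch.
\end{lemma}

\begin{proof}
Let $t$ be a schedule. We show by induction that after gap $g$ every $w\in U$
has $t_w<g$. Before gap $g$ they all have $t_w<g+1$. Suppose that after it the
member $w\in U$ with the largest time has $t_w>g$. Then $r'(w)>g$. If another
$w'\in U$ blocked a cell $c$ of $w$, we would have
\[
t_{w'}<t_w<g+1\le h'(w',c)\le h(w',c),
\]
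which a schedule forbids. So $w$ is ready, a contradiction. The invariant
excludes $\call(w)=g$ for $w\in U$. It also excludes two blockers of $c$, since
they would satisfy $t_{w'}<t_w<g<h(w',c)$.

Now suppose that the sweep of the full sketch does not fail. Then each $w$ is
placed in a gap $g$ with $\call(w)\le g<r(w)$. If $w'$ writes $c$ and is placed
between $w$ and $h(w,c)$, then $w$ was blocking $c$ when $w'$ was placed, which
is impossible. So the placement is a schedule. \qed
\end{proof}

The \emph{shape} of $w$ in a sketch records its cells, which of them have pins,
a cell $c$ such that its anchor is a return in $K(w,c)$, and whether $w\in V$.

\begin{lemma}
\label{lem:narrow}
If there is no schedule, there is a sketch on which the sweep fails, and a
colouring of $X$ with a number of colours computable from $m$, such that:
\begin{enumerate}
\item assignments of the same colour have the same shape;
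\item $|V|\le1$, and a member of $V$ has a colour of its own;
\item the assignments of each colour can be listed as $w_1,w_2,\dots$ so that
$w_{j+1}$ is placed in a gap later than the anchor and pins of $w_j$, and
earlier than its own anchor and pins.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the sweep of the full sketch fail after gap $g^*$. At the start of any gap
$g\ge g^*$, at most $m+1$ assignments block a cell. Indeed, at most $m$ did so
after the previously treated gap, and the action at time $g+1$ belongs to one
family.

Let $e(w)$ be the gap in which $w$ is placed, or $g^*$ if it is not placed. Keep
only the pins with $h(w,c)>e(w)$. Let $V$ consist of the unplaced assignment
called at time $g^*$, if there is one. Let $X$ consist of $V$ and the
assignments with a kept pin, with anchors $r(w)$. The discarded pins never
caused any blocking. So the sweep of this sketch places the members of $X$ in
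the same gaps as before, and fails after gap $g^*$.

At most $m+2$ members of $X$ are unplaced, and each gets its own colour. The
\emph{period} of a placed $w\in X$ is the interval of integers from $e(w)+1$ to
the latest of its anchor and pins. It contains its anchor and all its pins. We
claim that a time $\tau$ lies in at most $m+1+2^m$ periods.

The assignments concerned are all in $U$ at the start of gap $\tau-1$. Those
with a pin at or after $\tau$ block a cell, so there are at most $m+1$ of them.
The others have $r(w)\ge\tau$. Suppose that two of these, $w$ and $w'$, write
the same set of cells, and that $w$ is placed first. At that moment no member of
$U$ other than $w$ blocks one of these cells. So $w'$ has no pin greater than
$e(w)$, and it is ready once $w$ is removed. Then $e(w')=e(w)$ and $w'$ has no
kept pin, which contradicts $w'\in X$. This proves the claim.

Intervals that overlap at most $B$ at a time can be coloured with $B$ colours so
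that intervals of one colour are disjoint. Colour the periods in this way, and
refine the colours by shape. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:noschedule}]
We use the colours of Lemma~\ref{lem:narrow}, each of which determines a shape.
A colour has one \emph{role} for its anchor and one for each pin, and its shape
gives each role a cell. A kind is a triple of a colour, a parity bit and a role.

A label may give an assignment one colour, whose shape has the same cells, and
one parity. The assignment is then a \emph{start} of all kinds with that colour
and parity. A label may also declare an operation an \emph{end} of some kinds.
This marks its return if the role is the anchor, and its call if the role is a
pin. For each kind $\kappa$, with cell $c$, a label either does not involve
$\kappa$, or satisfies both of the following.
\begin{itemize}
\item The operation is a start of $\kappa$, or else its result for $c$ redeems
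$\kappa$.
\item The operation is an end of $\kappa$, or else the argument it writes to $c$
issues $\kappa$.
\end{itemize}
The alternatives are exclusive, and $\kappa$ is issued and redeemed in no other
way. In an annotation of an acyclic execution, the operations involving $\kappa$
therefore form disjoint paths of $c$-parent links. These paths give a bijection
from the starts to the ends, and the end matched with $w$ lies in $K(w,c)$.

Regular languages are closed under reversal, so we let the automaton read the
trace backwards. It checks three things.
\begin{enumerate}
\item The marked actions of each colour split into consecutive \emph{groups}. A
group has exactly one mark for each role, all with the same parity, and parities
alternate from group to group.
\item A colour whose shape indicates membership of $V$ has at most one group.
The call of the assignment with that colour serves as the call of this group.
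\item The sweep fails when each group is regarded as an assignment with the
marked anchor and pins. Until it fails, each group is placed before the next
group of its colour is met.
\end{enumerate}
A group that has not yet been met neither blocks nor is ready. So the automaton
stores only one group per colour, with the marks seen so far and whether it has
been placed.

Suppose there is no schedule. Take the sketch of Lemma~\ref{lem:narrow}, and
give $w_j$ the parity of $j$. Route tracers along parent links from each
assignment to the operations that carry its anchor and pins. Paths of the same
kind lie in different clusters, so this is an annotation, and it is accepted.

Conversely, suppose that an annotation is accepted. If the execution is not
acyclic, it is a violation. Otherwise, number the groups of each colour in
chronological order, and let $w_j$ be the assignment matched with the anchor of
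group $j$. For a pin role with cell $c$, let $\pi(j)$ be the group whose pin is
matched with $w_j$. Then $\pi$ is a permutation, and
$\pi(j)\equiv j\pmod 2$.

If all these permutations are identities, the groups describe a sketch on which
the sweep fails. By Lemma~\ref{lem:sweep} there is no schedule.

Otherwise, take one that is not, and the least $j$ with $\pi(j)\ne j$. By
minimality and parity, $\pi(j)\ge j+2$ and $\pi(j+1)\ge j+1$. The groups are
consecutive, so
\[
r(w_{j+1})<h(w_j,c)\qquad\text{and}\qquad r(w_j)<h(w_{j+1},c).
\]
The first inequality excludes a schedule with $t_{w_j}<t_{w_{j+1}}$, and the
second excludes the opposite order. Again there is no schedule, and the
execution is a violation by Lemma~\ref{lem:schedule}. \qed
\end{proof}

\subsection{Scripts and Queues}

\begin{proof}[of Lemma~\ref{lem:script}]
The shared state of the program holds the control state and registers of the
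script, a flag, and a working memory. To \emph{stop} is to set the flag and copy
$\sigma$ to the working memory, unless the flag is already set. No transition of
the script is taken once the flag is set.

A new thread either takes an enabled opening for its method, or stops and
executes its method on the working memory in one step. A counted thread either
takes an enabled decrement of its counter, or stops and takes its fallback
results. A held thread stops and returns. A released thread returns. Each thread
can always move and takes at most three steps.

An execution determines a run of the script. An opened operation that is not
released returns only after the flag is set, and hence after all openings. So on
opened operations, the order $<$ of the execution is contained in that of the
run. The remaining operations also return after all openings. If the run is
safe, take its linearization and append the remaining operations in the order of
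their steps. This linearizes the execution.

For the second part, call each operation just before its opening, let it return
as soon as it is released, and let all the others return at the end. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:words}]
Set $p_0=0$, and let $p_j$ be the least position at or after $p_{j-1}$ that
carries $v_j$. If an embedding exists, this greedy one does. Within the blocks
$X_b$, the letters $u_q,u_{q+1},u_{q+2}$ are distinct for every even $q$. Hence
\begin{equation}
\label{eq:step}
p_j\le q\quad\Longrightarrow\quad p_{j+1}\le q+2 \qquad (q\text{ even}),
\end{equation}
provided position $q+2$ lies in a block. So the first $d$ dequeues embed within
the first $6d$ positions after $u_0$. Those positions have already been
appended, and so the embedding is timely up to the finish.

If the first $d$ dequeued letters equal the first $d$ enqueued letters, then
inspection of the blocks gives $p_{3d}=6d$. If the $d$th dequeued letter is
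wrong, its word $Y$ is the first half of the $d$th block, so $p_{3d}\le 6d-3$.
By~(\ref{eq:step}), then $p_{3d'}\le6d'-2$ for all $d'\ge d$.

Let $n$ be the last position of $u$ just before the finish. If the guess is an
accepting computation, the greedy embedding has reached $n$. Since
$u_nu_{n+1}=01$, the final letter $2$ of $v$ has no position. For any other
finished guess, a letter was wrong or the queue is not empty. Then the embedding
has reached at most $n-2$, and by~(\ref{eq:step}) the final letter has a
position at most~$n$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:trans}]
Some $\beta\in\Gamma$ has a blind write, and some $\rho\in\Gamma$ reads one
operand and has a second operand. Call three cells $0,1,2$ the \emph{lanes}, and
define the following.
\begin{itemize}
\item $\mathit{put}(c)$ is $\beta$ with its blindly written operand on lane $c$.
\item $\mathit{get}(c)$ is $\rho$ with its read operand on lane $c$.
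\item $\mathit{hop}(c,d)$ is $\rho$ with its read operand on lane $c$ and its
second operand on lane $d$. If $\rho$ reads the second operand, it is preceded
by $\mathit{put}(d)$.
\end{itemize}
An operand of a transaction that is not read is written blindly. So in both
cases a hop starts a new cluster on lane $d$.

The script has three parts, the \emph{seal}, the \emph{walk} and the
\emph{probes}. Each has $k-1$ private cells for the remaining operands of its
operations. Each computes its results on its own copy of the memory. The state
$\sigma$ takes the lanes from the copy of the seal, and each private cell from
the copy of its owner.

The seal is opened first, and consists of a held $\mathit{put}$ on each lane.
The walk begins with a released $\mathit{put}(0)$. The script then generates a
guess. For each letter $u_p$ with $p\ge1$, the walk opens
$\mathit{hop}(u_{p-1},u_p)$ and never releases it. For each letter $v_j$, the
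$j$th probe consists of the released operations $\mathit{put}(c)$,
$\mathit{put}(d)$, $\mathit{get}(c)$, $\mathit{get}(d)$, where $c$ and $d$ are
the lanes other than $v_j$.

Suppose the queue automaton does not accept. Take a timely embedding, list the
walk in order, insert the $j$th probe after hop $p_j$, and put the seal last.
This order extends $<$ by timeliness. A probe reads only lanes that it has just
written. A probe inserted after hop $p$ does not touch lane $u_p$, and hop $p+1$
reads only lane $u_p$ and possibly a lane that it has just written. So the order
is legal, and it ends in $\sigma$. The same holds if the run ends within the
seal, a hop or a probe. Every run is therefore safe.

Suppose the automaton accepts, and take the run of a finished guess with no
embedding. Assume that it has a linearization. Let $K_0$ be the cluster of the
walk's initial $\mathit{put}$ on lane $0$, and $K_p$ the cluster that hop $p$
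starts on lane $u_p$. The operation $\rho$ of hop $p$ lies in both $K_{p-1}$ and
$K_p$.

Cut the linearization between the second $\mathit{put}$ and the first
$\mathit{get}$ of probe $j$. Let $p_j$ be the least $p$ such that $K_p$ has a
member after this cut. It exists because the last hop follows all probes, and
$p_1\le p_2\le\cdots$. The cluster $K_{p_j}$ also has a member before the cut:
the initial $\mathit{put}$ if $p_j=0$, and otherwise the member it shares with
$K_{p_j-1}$. On both lanes other than $v_j$, a cluster of the probe has members
on both sides of the cut. By Lemma~\ref{lem:clusters}, $K_{p_j}$ lies on neither
of these lanes. So $u_{p_j}=v_j$ for all $j$, a contradiction. \qed
\end{proof}

\subsection{Instructions That Move}

\begin{proof}[of Lemma~\ref{lem:moves}]
Let $\mu\in\Gamma$ move. Iterating its source map $f$ from an operand leads to a
fixed point, an argument, or a longer cycle. So we can choose distinct operands
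$s,t$ with $f(t)=s$ such that $f(s)=s$, or $f(s)$ is an argument, or $s$ and $t$
lie on a cycle of $f$. Write $\mu(a\to b)$ for $\mu$ with $s$ on cell $a$ and
$t$ on cell $b$.

\paragraph{Excursions and observations.}
We use cells $h,g_0,g_1,g_2,g_*$. For $c\in\{0,1,2\}$, the following table
defines a \emph{$c$-excursion}, which is a pair of operations, and two sorts of
\emph{observations}, namely \emph{$c$-sightings} and \emph{rests}. It also
designates $\lambda$ operations of each $c$-excursion as \emph{$c$-moves}.
\[
\begin{array}{l@{\quad}|@{\quad}l@{\quad}|@{\quad}l}
 & f(s)=s & f(s)\ne s\\ \hline
\text{initialization} & \text{store } x_c \text{ in each } g_c &
  \text{store } x \text{ in } h\\
c\text{-excursion} & \mu(g_c\to h);\ \mu(g_*\to h) &
  \mu(h\to g_c);\ \mu(g_c\to h)\\
c\text{-sighting} & \ins{read}(h) \text{ returns } x_c &
  \ins{read}(g_c) \text{ returns } x\\
\text{rest} & \ins{read}(h) \text{ returns } \bot &
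  \ins{read}(h) \text{ returns } x\\
c\text{-moves} & \text{the first},\ \lambda=1 & \text{both},\ \lambda=2
\end{array}
\]
The other operands of $c$-excursions lie on at most $k-2$ spare cells private to
$c$, always in the same positions. The initialization consists of released
operations of an instruction with an argument. Their other operands lie on at
most $k-1$ cells used for nothing else. In total we need at most $4k-2$ cells.
We use two facts.

\begin{description}
\item[(F1)] A $c$-excursion executed without interruption restores $h$, and
otherwise changes only cells private to $c$. So the results and the final state
of a sequence of excursions depend only on the order among those with the same
index. A $c$-sighting is legal in the middle of a $c$-excursion, and a rest is
legal between excursions.
\item[(F2)] Suppose that in a linearization a $c$-sighting lies between two
observations that are not $c$-sightings. Then at least $\lambda$ $c$-moves lie
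between these two, and one of them comes before the sighting.
\end{description}

Fact (F1) is immediate. If $f(s)=s$, the cells $g_c$ and $g_*$ never change
after the initialization, and only a $c$-move can bring $x_c$ to $h$. This gives
(F2).

If $f(s)\ne s$, let $L$ be the cycle through $s$ if there is one, and $\{s,t\}$
otherwise. Then $f$ is injective on $L$, and maps each element of $L$ to $L$ or
to an argument. Call \emph{live} the cells $h,g_0,g_1,g_2$ and the spare cells at
positions in $L$. No operation of an excursion increases the number of live
cells that hold $x$, so there is at most one. Let $Z_c$ consist of $g_c$ and the
live spare cells of $c$. The live copy of $x$ is in $Z_c$ at the sighting, and
outside $Z_c$ at the other two observations. Only $c$-moves change $Z_c$, which
gives (F2).

\paragraph{The script.}
We reduce from the halting problem for machines with two counters $1$ and $2$,
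initially zero, whose transitions are increments, decrements and zero
tests~\cite{Minsky}. The script performs the initialization and a rest, and then
follows a path of the machine. It executes the initialization and the excursions
on $\sigma$ as it opens them, and it never releases an excursion. Observations
return the values in the table and are released at once, with the one exception
below.
\begin{itemize}
\item \emph{Increment of $c$.} Open a $c$-excursion, and count its second
operation in counter $c$.
\item \emph{Decrement of $c$.} Decrement counter $c$, holding the removed
operation. Open a $c$-sighting and a rest.
\item \emph{Zero test of $c$.} Open a $c$-sighting and count it in an auxiliary
counter. Its fallback result is the final content of its cell in $\sigma$. Open
a $0$-excursion, a $0$-sighting and a $c$-excursion. Release the $c$-sighting.
Open a $0$-excursion, a $0$-sighting and a rest.
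\item \emph{Halting.} Open a $0$-sighting and a rest. No transition follows.
\end{itemize}
The script may take a zero test when the counter is positive. We call such a
test \emph{false}.

\paragraph{If the machine does not halt, every run is safe.}
First consider a run without the halting sighting. After the initialization,
list the released observations in the order of their release. Enclose each
$c$-sighting in the oldest unused $c$-excursion. Such an excursion has been
opened before the sighting is released. For a zero test this is clear. For a
decrement it holds because, between transitions of the machine, the number of
unused $c$-excursions equals the value of counter $c$.

Append the unused excursions in order, an unfinished one last, and then the
sighting that is still counted, if any. Every operation now comes after all
those released before its opening. By (F1) the sequence is legal and ends in
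$\sigma$.

A run with the halting sighting contains a false zero test, say of $c$. Change
the order within that test as follows. Put the $c$-sighting first, enclosed in
the oldest unused $c$-excursion. That excursion was opened before the test,
because the counter is positive. Then enclose both $0$-sightings in one
$0$-excursion. This extends $<$, since the $c$-sighting overlaps the first
$0$-sighting. From then on there is one $0$-excursion to spare, so the halting
sighting can be enclosed as well.

\paragraph{If the machine halts, some run is a violation.}
Take the run of a halting computation, with $z$ zero tests, and assume that it
has a linearization. The rests divide the linearization into \emph{rounds}. Each
decrement, each zero test, and halting has its sightings in a round of its own.

Consider a zero test of $c$. The counter is zero, so the number of
$c$-excursions opened before the test equals the number of earlier rounds with a
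$c$-sighting. By (F2), each of these rounds contains at least $\lambda$
$c$-moves. Those moves were opened before the test, since all later ones follow
the last rest before it. So all $c$-moves opened before the test lie in earlier
rounds.

By (F2) again, the $c$-sighting of this test follows a $c$-move of its own
round. That move must have been opened after the first $0$-sighting was
released. Hence the observations of the round occur in the order
\[
\text{rest},\quad 0\text{-sighting},\quad c\text{-sighting},\quad
0\text{-sighting},\quad \text{rest},
\]
and the round contains at least $2\lambda$ $0$-moves. The halting round contains
at least $\lambda$ more. But the run has only $2\lambda z$ $0$-moves, a
contradiction. \qed
\end{proof}

\subsection{Ackermann-Hardness}

\begin{proof}[of Lemma~\ref{lem:ack}]
We reduce VASS reachability to the existence of a violation. If every writing
instruction has a blind write, then (T2) holds and these instructions are
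assignments. Since $\Gamma\ne\{\ins{read},\ins{write}\}$, one of them has at
least two operands. So one of the following two cases applies.

\paragraph{Case 1: an assignment has at least two operands.}
Take two cells $0,1$ and $k-1$ spare cells. Let $\mathit{put}(c)$ be this
assignment applied to cell $c$ and to spare cells. The script begins with held
operations $\mathit{put}(0)$ and $\mathit{put}(1)$, the \emph{seal}. They cover
all the cells we use, and they alone are executed on $\sigma$. It then opens a
released $W_0=\mathit{put}(0)$, and an assignment $w$ that writes both $0$ and
$1$, counted in an auxiliary counter.

The script now follows a path of the VASS. At the $j$th increment it opens a
released $W_j=\mathit{put}(j\bmod2)$. It then opens a read $R_j$ of the other
cell, counted in the incremented counter. If $R_j$ is decremented, it is held and
returns the value written by $W_{j-1}$. Its fallback result is taken from
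$\sigma$. In the target state, after $n$ increments, the script may release $w$
and then open a released read $R_{n+1}$ of cell $n\bmod2$, which returns the
value written by $W_n$. No transition follows.

If the counters are empty at that point, the argument of Example~\ref{ex:cover}
shows that the history is a violation.

Every other run is safe. List the operations in the order of their opening, but
move $w$, the seal and the reads that are still counted to the end, in this
order. This suffices if $R_{n+1}$ was not opened. If it was, some $R_j$ with
$j\le n$ is still counted, and we put $w$ just before $W_j$ instead. No read
after that point returns a value written before it. Lemma~\ref{lem:script}
completes this case.

\paragraph{Case 2: an instruction writes and has no blind write.}
The script opens only operations of one method, which applies this instruction
to fixed cells. The memory state after such an operation is determined by its
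arguments. Say that $o$ \emph{continues} $o'$ if the results of $o$ are those it
would obtain in the state left by $o'$. Let $a_0$ be the initial operation.

The script keeps two counters, of types A and B, for each counter of the VASS.
It never releases an operation. It first opens $b_0$, counted in an auxiliary
counter. At the $j$th increment it opens $a_j$, which continues $a_{j-1}$, and
$b_j$, which continues $b_{j-1}$. They are counted in the two corresponding
counters. A decrement of the VASS decrements both. The state $\sigma$ is the one
left by the last $b_j$, and the fallback of $b_0$ is to continue the last $a_j$.
So far every run is safe, by the order $a_1,a_2,\dots,b_0,b_1,\dots$.

In the target state, after $n$ increments, the script may \emph{close}. It
decrements the auxiliary counter, makes $b_0$ continue $b_n$, and sets $\sigma$
to the state left by $a_n$. No transition follows.

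We modify the program of Lemma~\ref{lem:script} in one respect. After closing,
the first still-counted operation of type A to take a step, and the first of
type B, wait for each other and exchange their results through shared variables.
At closing both types have the same number of counted operations, so the program
makes progress. The proof of Lemma~\ref{lem:script} applies to the histories
with these modified results.

If the script closes with empty counters, then $b_0,\dots,b_n$ form a cycle of
(wr) edges, which is a violation. Otherwise some $a_i$ and $b_j$ exchange their
results. Then
\[
a_1,\dots,a_{i-1},\ \ b_j,\dots,b_n,\ \ b_0,\dots,b_{j-1},\ \ a_i,\dots,a_n
\]
is legal and ends in $\sigma$. So the program has a violation exactly when the
VASS reaches its target with all counters zero. \qed
\end{proof}

\end{document}
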